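\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\spa}{span}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Prune}{\textnormal{\textsc{Prune}}}
\newcommand{\Branch}{\textnormal{\textsc{Branch}}}
\newcommand{\Insert}{\textnormal{\textsc{Insert}}}

\SetArgSty{textnormal}
\SetKwProg{myproc}{procedure}{}{}
\SetKwFor{ForEach}{for each}{do}{end}

\title{A Short Proof of the Streaming Kernel for Coverage\\ under an $\ell$-Matchoid Constraint}
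\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Ward showed that the problem of covering $z$ points under an $\ell$-matchoid constraint has a streaming kernel whose size depends only on $\ell$ and $z$, even when the coverage function and the matroids are accessible only through oracles.

We give a self-contained proof consisting of two short lemmas. The first finds a kernel for an explicit set system with a single search tree. The second recovers the set system on the stored elements from the value oracle. The proof also improves the bounds. The kernel has $\cO\bigl((\ell+z-1)^{(\ell+1)(z-1)}\bigr)$ elements, and the number of value queries per element falls from exponential to $\cO(\ell z^2\log(\ell+z))$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ \emph{elements}, where each $e\in X$ covers a finite set $\pP(e)$ of \emph{points}. Writing $\pP(S)=\bigcup_{e\in S}\pP(e)$, we obtain the unweighted coverage function $f(S)=|\pP(S)|$. An \emph{$\ell$-matchoid} on $X$ is a family $\cM=\{M_i=(X_i,\cI_i)\}_{i=1}^s$ of matroids on subsets of $X$ such that no element lies in more than $\ell$ of the ground sets $X_i$. A set $S$ is \emph{feasible} when $S\cap X_i\in\cI_i$ for every $i$. Intersections of $\ell$ matroids and matchings in $\ell$-uniform hypergraphs are the standard examples.

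Given a target $z$, call a feasible set $S$ with $f(S)\ge z$ a \emph{solution}. A \emph{kernel} is a subset of $X$ that contains a solution whenever $X$ does. We want to find a small kernel in one pass over the elements. The algorithm has an independence oracle for each matroid and a \emph{value oracle} for $f$. It never sees the points themselves.

The main theorem of Huang and Ward says that this is possible. To state their bounds, put
\[
\Gamma_{\ell,z}=\sum_{q=0}^{(z-1)\ell}\ell^q,\qquad
H_{\ell,z}=
\begin{cases}
2^{(z-1)^2}z^{2z+1} & \text{if }\ell=1,\\
2^{(z-1)^2}\ell^{z(z-1)\ell}z^{z+1} & \text{if }\ell>1.
\end{cases}
\]

\begin{theorem}[{Huang and Ward \cite[Theorem 4.4]{HW}}]\label{thm:hw}
For all positive integers $\ell$ and $z$, a deterministic one-pass algorithm computes a kernel of $\cO(H_{\ell,z})$ elements, using $\cO(H_{\ell,z}\log n)$ bits of memory and $\cO(\Gamma_{\ell,z}2^{z-1}z^2n)$ value queries.
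\end{theorem}

As they explain, known lower bounds rule out such a result for general integer-valued submodular functions. The theorem therefore separates the two classes of objectives in the value oracle model.

\subsection{Our Contributions}

We give a short proof of Theorem~\ref{thm:hw}, with the stronger bounds shown in Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & Kernel ($\ell=1$) & Kernel ($\ell>1$) & Value queries per element\\
\midrule
Theorem~\ref{thm:hw} & $\cO(2^{(z-1)^2}z^{2z+1})$ & $\cO(2^{(z-1)^2}\ell^{z(z-1)\ell}z^{z+1})$ & $\cO(\Gamma_{\ell,z}2^{z-1}z^2)$\\[0.5ex]
Theorem~\ref{thm:main} & $\cO(z^{2z-2})$ & $\cO((\ell+z-1)^{(\ell+1)(z-1)})$ & $\cO(\ell z^2\log(\ell+z))$\\
\bottomrule
\end{tabular}
\caption{Deterministic one-pass kernels in the value oracle model.}
\label{tab:results}
\end{table}

The proof in \cite{HW} first constructs representative sets for linear objectives. It then builds $z-1$ dynamic trees that sort elements by their intersections and hold $z$ disjoint representative sets at every node. Several invariants must be maintained, among them that recomputing a representative set never evicts an element. A pigeonhole argument finally supplies a substitute for each discarded element.

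We replace all of this with two independent observations.
\begin{enumerate}
\item If the points are visible, one search tree handles both the matroids and the objective (Lemma~\ref{lem:prune}). A greedily chosen substitute can fail only because the rest of the solution spans it in some matroid or already covers one of its points. We branch on the reason.
\item The points of the stored elements can be made visible, up to renaming, by binary search and a triangular system of equations (Lemma~\ref{lem:insert}).
\end{enumerate}
The streaming algorithm is then just a buffer that is pruned whenever it fills. Its value queries may involve any stored elements, whereas those of \cite{HW} involve at most three at a time. Theorem~\ref{thm:hw} places no restriction on the size of a query.

\subsection{Related Work}

Both lemmas build on earlier ideas, although we use no earlier result beyond elementary facts about matroid spans. Branching on spans, and the notion of a legitimate input, come from Huang and Ward's procedure \textsc{Guess} for linear objectives \cite[Section 3]{HW}. So does streaming by repeated pruning. Branching on the points of a chosen set goes back to Monien's construction of representative families \cite{Monien}. Combining such branching with a greedy choice is the ``greediness-for-parameterization'' technique of Bonnet et al.~\cite{BEPT}, which Bonnet, Paschos and Sikora~\cite{BPS} use for cardinality-constrained covering and satisfiability problems.

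Chakrabarty and Z.~Huang~\cite{CH} showed how to reconstruct a coverage function from value queries, one element at a time. Our triangular system is their refinement step. Applied directly, that step makes queries for every class of known points, which would exceed the query bound of Theorem~\ref{thm:hw}. We add a binary search that leaves at most $(z-1)^2+1$ classes to examine. Our contribution is this localization, the merging of the two kinds of branching, and the observation that together they suffice.

For explicit set systems, McGregor, Tench and Vu~\cite{MTV} give exact streaming algorithms under a cardinality constraint. Huang and Ward also treat weighted coverage in the explicit model by color coding \cite[Section 5]{HW}, a result we do not revisit. In later work, Sellier~\cite{Sellier} obtains approximate kernels for coverage of bounded frequency under a matroid. Huang, Kakimura, Kobayashi and Terao~\cite{HKKT} obtain polynomial kernels for linear objectives when all but one of the matroids belong to special classes. We know of no previous proof of Theorem~\ref{thm:hw} other than the original.

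\section{Preliminaries}

We abbreviate $A\cup\{e\}$ to $A+e$ and $A\setminus\{e\}$ to $A-e$, and write $f(e)=f(\{e\})$. The marginal value
\[
f(e\mid A)=f(A+e)-f(A)=|\pP(e)\setminus\pP(A)|
\]
costs two value queries.

Our streaming conventions are those of \cite{HW}. An element has a name of $\cO(\log n)$ bits, where $n\ge2$, and arrives with the indices of the matroids containing it. There are $s\le\ell n$ matroids. Every singleton is feasible, since other elements can be ignored. For $z=1$, Theorem~\ref{thm:hw} follows by keeping the first element of positive value, if there is one. From now on let $z\ge2$, and set
\[
d=z-1,\qquad a=\ell+d,\qquad D=(\ell+1)d,\qquad N=\sum_{q=0}^{D}a^q<2a^D.
\]

In an inclusion-minimal solution $S$, every element covers a point that no other element covers, and every proper subset has value less than $z$. Hence
\begin{equation}\label{eq:minimal}
|S-b|\le f(S-b)\le d\qquad\text{for all }b\in S.
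\end{equation}
In particular, a solution can be extracted from a kernel by trying its subsets of size at most $z$.

For $A\subseteq X_i$, let $\spa_i(A)$ be the set of elements of $X_i$ whose addition to $A$ does not increase its rank in $M_i$. We use the following textbook facts (see \cite[Chapter 39]{Schrijver}).

\begin{proposition}\label{prop:span}
Let $A$ and $A'$ be independent in $M_i$.
\begin{enumerate}
\item For $e\in X_i$, we have $e\notin\spa_i(A)$ if and only if $e\notin A$ and $A+e$ is independent.
\item If $A'\subseteq\spa_i(A)$, then $\spa_i(A')\subseteq\spa_i(A)$ and $|A'|\le|A|$.
\end{enumerate}
\end{proposition}

\section{A Kernel in the Explicit Model}

In this section we are given a set $T\subseteq X$ together with the sets $\pP(t)$ for $t\in T$, each of size at most $d$. Algorithm~\ref{alg:prune} looks for a substitute for one element of an unknown solution. It records guesses about the remainder $B$ of that solution in a pair $(J,\pQ)$. Here $J=(J_1,\dots,J_s)$, where $J_i$ consists of elements guessed to be spanned by $B\cap X_i$ in $M_i$, and $\pQ$ consists of points guessed to be covered by $B$.

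The \emph{size} of the pair is $\sum_i|J_i|+|\pQ|$. We write $J+_ie$ for the result of adding $e$ to $J_i$. The algorithm does this only when $e\notin\spa_i(J_i)$. Thus every $J_i$ stays independent, and the size of a call's input equals its depth in the recursion.

\begin{algorithm}[ht]
\myproc{$\Prune(T)$}{
  $R\gets\emptyset$\;
  $\Branch((\emptyset,\dots,\emptyset),\emptyset)$\;
  \Return $R$\;
}
\myproc{$\Branch(J,\pQ)$}{
  $Y\gets\{y\in T: y\notin\spa_i(J_i)\text{ for all }i\}$\;
  \lIf{$Y=\emptyset$}{\Return}
  Choose $e\in Y$ maximizing $|\pP(e)\setminus\pQ|$, and add $e$ to $R$\;
  \If{$(J,\pQ)$ has size less than $D$}{
    \lForEach{$i$ with $e\in X_i$}{$\Branch(J+_ie,\pQ)$}
    \lForEach{$\pp\in\pP(e)\setminus\pQ$}{$\Branch(J,\pQ+\pp)$}
  }
}
\caption{Pruning an explicit set system (ties are broken arbitrarily)}
\label{alg:prune}
\end{algorithm}

\begin{definition}
A pair $(J,\pQ)$ is \emph{legitimate} for a feasible set $B$ if $\pQ\subseteq\pP(B)$ and each $J_i$ is an independent subset of $\spa_i(B\cap X_i)$.
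\end{definition}

\begin{lemma}\label{lem:prune}
$\Prune(T)$ makes at most $N$ calls to $\Branch$, so its output $R\subseteq T$ has at most $N$ elements. For every $W\subseteq X$, if $T\cup W$ contains a solution, then so does $R\cup W$.
\end{lemma}

\begin{proof}
The recursion has depth at most $D$, and each call has at most $\ell+d=a$ children. This gives the first claim.

Choose a solution $S\subseteq T\cup W$ with as few elements outside $R\cup W$ as possible. Passing to a subset, we may take $S$ to be inclusion-minimal. Suppose that some $b\in S$ lies outside $R\cup W$, so that $b\in T$, and let $B=S-b$. We obtain a contradiction by finding $e\in R$ such that $B+e$ is a solution.

By Proposition~\ref{prop:span}(2) and \eqref{eq:minimal}, every pair that is legitimate for $B$ has size at most
\[
\sum_i|B\cap X_i|+f(B)\le\ell d+d=D.
\]
The initial call has a legitimate input. Let $\Branch(J,\pQ)$ be a deepest call with this property. Since $B+b$ is feasible, $b$ lies in no $\spa_i(B\cap X_i)$, and hence in no $\spa_i(J_i)$. So $b\in Y$, and the call selects an element $e\in R$ with $|\pP(e)\setminus\pQ|\ge|\pP(b)\setminus\pQ|$.

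No pair $(J+_ie,\pQ)$ with $e\in X_i$, and no pair $(J,\pQ+\pp)$ with $\pp\in\pP(e)\setminus\pQ$, is legitimate. Otherwise that pair would have size at most $D$, and so would be the input of a deeper call. As $J_i+e$ is independent whenever $e\in X_i$, it follows that
\[
e\notin\spa_i(B\cap X_i)\ \text{ for all }i,
\qquad\text{and}\qquad
(\pP(e)\setminus\pQ)\cap\pP(B)=\emptyset.
\]
The first statement makes $B+e$ feasible. The second, together with $\pQ\subseteq\pP(B)$, gives
\[
f(e\mid B)=|\pP(e)\setminus\pQ|\ge|\pP(b)\setminus\pQ|\ge f(b\mid B).
\]
Thus $f(B+e)\ge f(S)\ge z$, and $B+e$ is a solution.
\end{proof}

\section{Streaming in the Value Oracle Model}

\subsection{The idea}

The procedure $\Prune(T)$ needs to know which elements of $T$ cover each point, but it has no use for the identities of the points. So we keep only the following information.

\begin{definition}
The \emph{type} of a point $\pp$ with respect to $T$ is the set $\{t\in T:\pp\in\pP(t)\}$. The \emph{table} of $T$ is the multiset of the types of the points in $\pP(T)$, with one \emph{entry} for each point.
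\end{definition}

If we regard each entry as a point, covered by the elements it contains, we recover the set system $(\pP(t))_{t\in T}$ up to a renaming of its points. Running $\Prune$ on the table is therefore a valid execution of $\Prune(T)$ on the true set system. It remains to keep the table up to date.

\subsection{The algorithm}

Algorithm~\ref{alg:stream} maintains a buffer $T$ and its table. When an element $x$ arrives, $\Insert$ finds a short list $\cF$ of possible types for the points of $x$. It then computes the number $m(A)$ of these points that have each type $A\in\cF$.

\begin{algorithm}[ht]
\myproc{\textnormal{\textsc{StreamingKernel}}}{
  Start with $T=\emptyset$ and an empty table\;
  \ForEach{arriving element $x$}{
    \lIf{$f(x)\ge z$}{\Return $\{x\}$}
    $\Insert(x)$\;
    \If{$|T|=2N$}{
      $T\gets\Prune(T)$, computed from the table\;
      Intersect every entry with $T$, and delete the empty entries\;
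    }
  }
  \Return $T$\;
}
\myproc{$\Insert(x)$}{
  Write $T=\{t_1,\dots,t_r\}$, and let $g(j)$ denote $f(x\mid\{t_1,\dots,t_j\})$ for $0\le j\le r$\;
  Find $C=\{t_j: g(j)<g(j-1)\}$ by repeated binary search\;
  $\cF\gets\{\emptyset\}\cup\{A: A\text{ occurs in the table and }A\cap C\neq\emptyset\}$\;
  \ForEach{$A\in\cF$, in order of increasing size}{
    $m(A)\gets f(x\mid T\setminus A)-\sum_{A'\in\cF,\ A'\subsetneq A}m(A')$\;
  }
  For each nonempty $A\in\cF$, change $m(A)$ of the entries equal to $A$ into $A+x$\;
  Append $m(\emptyset)$ entries equal to $\{x\}$, and add $x$ to $T$\;
}
\caption{A streaming kernel using a value oracle}
\label{alg:stream}
\end{algorithm}

\subsection{An example}

Let $z=4$, and suppose that $t_1,t_2,t_3$ cover $\{1,2\}$, $\{2,3\}$ and $\{4\}$. The table has the entries $\{t_1\}$, $\{t_1,t_2\}$, $\{t_2\}$ and $\{t_3\}$. If $x$ covers $\{2,3,5\}$, then $g$ takes the values $3,2,1,1$, so $C=\{t_1,t_2\}$. For $A=\emptyset,\{t_1\},\{t_2\},\{t_1,t_2\}$, the marginals $f(x\mid T\setminus A)$ are $1,1,2,3$, which gives $m(A)=1,0,1,1$. We therefore add $x$ to the entries $\{t_2\}$ and $\{t_1,t_2\}$, and append one entry $\{x\}$.

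\subsection{Analysis}

\begin{lemma}\label{lem:insert}
Let $x\notin T$, and suppose that each element of $T+x$ covers at most $d$ points. Then $\Insert(x)$ turns the table of $T$ into the table of $T+x$, using $\cO(d^2+d\log(|T|+1))$ value queries on subsets of $T+x$.
\end{lemma}

\begin{proof}
The function $g$ is nonincreasing with values in $\{0,\dots,d\}$. Hence $|C|\le d$, and each element of $C$ is found by one binary search. Every nonempty member of $\cF$ is the type of a point of $\pP(C)$, so $|\cF|\le d^2+1$. This proves the query bound.

If a point of $\pP(x)$ has a nonempty type whose first element is $t_j$, then $g(j)<g(j-1)$, and so $t_j\in C$. Thus every point of $\pP(x)$ has its type in $\cF$. A point is left uncovered by $T\setminus A$ exactly when its type is a subset of $A$. Therefore
\[
f(x\mid T\setminus A)=\sum_{A'\in\cF,\ A'\subseteq A}\bigl|\{\pp\in\pP(x):\pp\text{ has type }A'\}\bigr|.
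\]
By induction on $|A|$, the computed value $m(A)$ is the number of points of $\pP(x)$ of type $A$. Passing from $T$ to $T+x$ adds $x$ to the types of exactly these points, which is the change that $\Insert$ makes.
\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
Let $\ell\ge1$ and $z\ge2$, and recall that $a=\ell+z-1$ and $D=(\ell+1)(z-1)$. Algorithm~\ref{alg:stream} computes a kernel deterministically in one pass. It stores fewer than $4a^D$ elements and $\cO(a^{D+2}\log n)$ bits. It makes $\cO(\ell z^2\log(\ell+z))$ value queries per element, and $\cO(\ell a^Dn)$ independence queries in total.
\end{theorem}

\begin{proof}
If the algorithm stops early, it returns a solution. Otherwise, the table is always correct by Lemma~\ref{lem:insert}. Let $W$ be the set of elements yet to arrive. The set $T\cup W$ starts as $X$, ends as the output, and changes only when $T$ is pruned. By Lemma~\ref{lem:prune}, the output is a kernel.

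We always have $|T|\le2N<4a^D$. By Lemma~\ref{lem:insert}, an arrival thus costs $\cO(d^2+dD\log a)=\cO(\ell z^2\log(\ell+z))$ value queries. There are at most $n/N$ prunings. Each makes at most $N$ calls to $\Branch$, and each call makes at most $2N\ell$ independence queries. This gives at most $2\ell Nn$ independence queries in all.

For the memory bound, use words of $\cO(\log(an))$ bits and number the current entries of the table consecutively. For each $t\in T$ we store its name, its at most $\ell$ matroid indices, and the numbers of the at most $d$ entries containing it. This takes $\cO(aN)$ words. The working space is only $\cO(N)$ words. Indeed, $\Insert$ needs one query set at a time, and an entry number and a count for each member of $\cF$. For $\Branch$, it suffices to store $R$ and, at each level of the recursion, the selected element and the current branch. These determine $(J,\pQ)$, and $e$ is found by scanning $T$. The total is $\cO(aN\log(an))=\cO(a^{D+2}\log n)$ bits.
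\end{proof}

These bounds are within those of Theorem~\ref{thm:hw}, as the arithmetic in Appendix~\ref{app:bounds} confirms. So Theorem~\ref{thm:hw} follows.

\begin{thebibliography}{9}

\bibitem{BEPT}
\'E.~Bonnet, B.~Escoffier, V.~Th.~Paschos, and \'E.~Tourniaire.
Multi-parameter analysis for local graph partitioning problems: Using greediness for parameterization.
\emph{Algorithmica}, 71(3), 2015.

\bibitem{BPS}
\'E.~Bonnet, V.~Th.~Paschos, and F.~Sikora.
Parameterized exact and approximation algorithms for maximum $k$-set cover and related satisfiability problems.
\emph{RAIRO Theor. Inform. Appl.}, 50(3), 2016. arXiv:1309.4718.

\bibitem{CH}
D.~Chakrabarty and Z.~Huang.
Testing coverage functions.
In \emph{Proc. ICALP}, 2012. arXiv:1205.1587.

\bibitem{HKKT}
C.-C.~Huang, N.~Kakimura, Y.~Kobayashi, and T.~Terao.
Polynomial kernels with reachability for weighted $d$-matroid intersection.
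arXiv:2603.17345, 2026.

\bibitem{HW}
C.-C.~Huang and J.~Ward.
FPT-algorithms for the $\ell$-matchoid problem with a coverage objective.
\emph{SIAM J. Discrete Math.}, 37(2):1053--1078, 2023. Numbering follows arXiv:2011.06268.

\bibitem{MTV}
A.~McGregor, D.~Tench, and H.~T.~Vu.
Maximum coverage in the data stream model: Parameterized and generalized.
In \emph{Proc. ICDT}, 2021. arXiv:2102.08476.

\bibitem{Monien}
B.~Monien.
How to find long paths efficiently.
\emph{Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Sellier}
F.~Sellier.
Parameterized matroid-constrained maximum coverage.
In \emph{Proc. ESA}, 2023. arXiv:2308.06520.

\end{thebibliography}

\appendix

\section{Comparison of the Bounds}\label{app:bounds}

We use $a\le\ell z$ and $z\le2^d$ throughout. For the value queries, note that $\ell^2\le\Gamma_{\ell,z}$, and hence
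\[
\ell\log_2(\ell+z)\le\ell a\le\ell^2z\le\Gamma_{\ell,z}2^{z-1}.
\]
For the kernel size and the memory, it suffices to show that $a^{D+2}=\cO(H_{\ell,z})$.
\begin{itemize}
\item If $\ell=1$, then $a^{D+2}=z^{2z}\le H_{1,z}$.
\item If $\ell\ge2$ and $d=1$, then $a^{D+2}=(\ell+1)^{\ell+3}=\cO(\ell^{2\ell})$, while $H_{\ell,2}=16\ell^{2\ell}$.
\item If $\ell\ge2$ and $d\ge2$, then $d+2\le d^2$ and $z^{d\ell}\le2^{d^2\ell}\le2^{d^2}\ell^{d^2(\ell-1)}$. Therefore
\[
a^{D+2}\le(\ell z)^{d\ell+d+2}
\le\ell^{d\ell+d^2}\cdot2^{d^2}\ell^{d^2(\ell-1)}\cdot z^{d+2}
=2^{d^2}\ell^{zd\ell}z^{z+1}=H_{\ell,z}.
\]
\end{itemize}

\end{document}
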